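# The two-dimensional Grosse–Wulkenhaar model at every coupling in the cut plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the ultraviolet cutoff from the two-dimensional Grosse–Wulkenhaar model for every oscillator frequency $\Omega>0$ and every coupling $\lambda\in\mathbb C\setminus(-\infty,0]$, with a power rate of convergence. The renormalized partition function and the unnormalized Schwinger functions equal their Borel sums on the whole cut plane. For $\lambda\ge0$ the cutoff measures converge, and the limits are mutually singular. We also show that Wick ordering alone leaves the free energy divergent: a vacuum counterterm of order $\lambda^2$ is needed.

## 1. Introduction

### 1.1 The model

Let $\mathfrak h$ be the real Hilbert space of Hermitian Hilbert–Schmidt matrices $(\Phi_{ab})_{a,b\ge0}$, with $\langle A,B\rangle=\operatorname{Tr}AB$. This is $L^2(\mathbb R^2)$ in the matrix basis of the Moyal plane. Let $P_n$ be the projection onto the subspace $\mathfrak h_n$ of matrices supported on $a,b<n$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for Schatten norms, and $\ell_n=1+\log n$.

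Put $(\Delta_0\Phi)_{ab}=(a+b+1)\Phi_{ab}$. Our only assumption on the kinetic operator is:

**(H)** $\Delta$ is self-adjoint on $\mathfrak h$, has the same domain as $\Delta_0$, and satisfies $\Delta\ge c>0$.

After rescaling $\Phi$ and $\lambda$ by positive constants, the Grosse–Wulkenhaar model [GW] with parameters $\theta,\Omega>0$ has
$$\Delta=\Delta_0+m_0^2-\tfrac{1-\Omega^2}{1+\Omega^2}\,\mathcal J,\qquad(\mathcal J\Phi)_{ab}=\sqrt{(a+1)(b+1)}\,\Phi_{a+1,b+1}+\sqrt{ab}\,\Phi_{a-1,b-1},$$
with $m_0\ge0$. The arithmetic–geometric mean inequality gives $|\langle\Phi,\mathcal J\Phi\rangle|\le\langle\Phi,\Delta_0\Phi\rangle$ and $\|\mathcal J\Phi\|_2\le\|\Delta_0\Phi\|_2+\|\Phi\|_2$. So (H) holds for all $\Omega>0$, by the Kato–Rellich theorem.

Fix an infinite Hermitian matrix $U$ with $\|P_nU\|\le K_0\ell_n$ for all $n$. For a covariance $C$ on $\mathfrak h_n$, let $\mu_C$ be the centered Gaussian measure, and set
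$$T=\mu_C(\Phi^2),\qquad V_C=\tfrac14\operatorname{Tr}(\Phi^4-4T\Phi^2+2T^2)+\operatorname{Tr}U(\Phi^2-T).$$
For $U=0$ this is the Wick-ordered interaction of [W, SWW]. We use $U\ne0$ only in Section 8, to treat the ordinary mass counterterm.

Let $C_n=(P_n\Delta P_n)^{-1}$ on $\mathfrak h_n$, extended by zero, and let $C_0=0$. Let $u_n$ and $v_n$ be the mean and variance of $V_{C_n}$ under $\mu_{C_n}$. For $\operatorname{Re}\lambda>0$ and a polynomial $F$, define
$$Z_n(\lambda;F)=\mu_{C_n}\big(e^{-\lambda V_{C_n}}F\big),\qquad\mathcal Z_n(\lambda;F)=e^{\lambda u_n-\lambda^2v_n/2}\,Z_n(\lambda;F).$$
We omit $F$ when $F=1$. For $\lambda\ge0$, let $\nu_{n,\lambda}$ be the probability measure proportional to $e^{-\lambda V_{C_n}}\mu_{C_n}$. Finally, put
$$\chi(\lambda)=1/\cos(\tfrac12\arg\lambda),\qquad\mathrm{Card}_\rho=\{\lambda\notin(-\infty,0]:|\lambda|\,\chi(\lambda)^2<\rho\}.$$
These cardioids exhaust the cut plane as $\rho\to\infty$.

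### 1.2 Previous results

To my knowledge there are two non-perturbative constructions at finite $\theta$. Both assume $\Omega=1$.

* Wang [W] treats $\Delta=\Delta_0$, $U=0$ by the multiscale loop vertex expansion. His main theorem states that, for **sufficiently small** $\rho$, $\log Z_n$ converges on $\mathrm{Card}_\rho$ to the Borel sum of its perturbation series. Part (E) below shows that $Z_n$ must be replaced by $\mathcal Z_n$ in this statement.
* Song, Weber and Wulkenhaar [SWW] solve the stochastic quantization equation for every real $\lambda\ge0$. They obtain an invariant measure as a **subsequential** limit of time averages. Their theorems do not give uniqueness or analyticity. They also observe that the second moment of the Wick-ordered interaction diverges at least logarithmically.

The variational loop vertex expansion [Sa, R2] reaches large couplings, but for matrix models without ultraviolet renormalization. The work on exact solutions [PW, HLW] concerns the planar sector or the genus expansion.

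### 1.3 The result

**Theorem.** Assume (H). Let $F=\langle f,\Phi\rangle^d$ with $d\ge0$, $f\in\mathfrak h$ and $\|f\|_2\le1$.

**(A) Ultraviolet limit.** Each $\mathcal Z_n(\cdot;F)$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$. These functions converge to a holomorphic function $\mathcal Z(\cdot;F)$. For **every** $\rho<\infty$,
$$|\mathcal Z_n(\lambda;F)-\mathcal Z(\lambda;F)|\le K_{\rho,d}\,\chi(\lambda)^{d/2}\,n^{-1/8}\qquad(\lambda\in\mathrm{Card}_\rho).$$

**(B) Borel summability at all couplings.** The perturbative coefficients of $\mathcal Z_n(\cdot;F)$ converge to numbers $c_i$. On every bounded sector with $|\arg\lambda|\le\pi-\delta$, where $\delta>0$, there is a constant $K$ such that
$$\Big|\mathcal Z(\lambda;F)-\sum_{i<q}c_i\lambda^i\Big|\le K^{q+1}q!\,|\lambda|^q\qquad(q\ge0).\tag{1}$$
The series $B(t)=\sum c_it^i/i!$ converges near $0$ and continues holomorphically to $\operatorname{Re}t>0$. Whenever $|\varphi|<\pi/2$ and $\operatorname{Re}(e^{i\varphi}/\lambda)>0$,
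$$\mathcal Z(\lambda;F)=\frac1\lambda\int_0^{e^{i\varphi}\infty}e^{-t/\lambda}B(t)\,dt .$$
This covers every $\lambda$ in the cut plane.

**(C) Free energy.** The domain $\mathcal U=\{\lambda:\mathcal Z\ne0\text{ on the segment }(0,\lambda]\}$ contains all of $(0,\infty)$ and some cardioid $\mathrm{Card}_{\rho_0}$. On $\mathcal U$, the functions $\log\mathcal Z_n$ and $Z_n(\cdot;F)/Z_n$ converge locally uniformly. Their limits are the analytic continuations of the Borel sums of their perturbation series.

**(D) Measures.** For every $\lambda\ge0$, the full sequence $\nu_{n,\lambda}$ converges, in finite-dimensional distributions and with all moments, to a probability measure $\nu_\lambda$ on $\mathcal S'(\mathbb R^2)$. It satisfies $|\nu_\lambda(F)|\le K_\lambda^{d+1}d^{d/2}$. If $\lambda\ne\lambda'$, then $\nu_\lambda\perp\nu_{\lambda'}$. In particular, $\nu_\lambda$ is singular with respect to the free field for every $\lambda>0$.

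**(E) The vacuum counterterm is necessary.** We have $v_n\ge c\log n$. In the setting of [W], $\log Z_n(\lambda)=\frac12\lambda^2v_n+O(1)\to+\infty$ for every $\lambda>0$.

General Schwinger functions follow by polarization.

The theorem contains the corrected statement of [W]. It removes the restrictions to small coupling and to $\Omega=1$, and it adds the Schwinger functions, a convergence rate, and the convergence and singularity of the measures. The constants are not claimed to be uniform as $\theta\to\infty$ or $\Omega\to0$. We do not study the dynamics of [SWW].

**Method.** Section 3 proves a crude bound $\exp(K\log^4n)$ throughout the cut plane. It combines the intermediate field and resolvent bound of [R1] with Talagrand's transport inequality, used in the spirit of the variational method of [BG]. Section 4 shows that changing the cutoff at scale $n$ acts by a differential operator whose size is a negative power of $n$. This uses Polchinski's equation [P] and one integration by parts. Section 5 iterates that identity and stops at a scale where the crude bound is harmless. Stopping rules of this kind go back to [GJ] and also appear in [W].

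We use standard Gaussian facts [Bo]: concentration of Lipschitz functions, the Poincaré inequality, and hypercontractivity. We also use *comparison*: the expectation of a convex function increases with the covariance.

Constants $K,c>0$ may change from line to line. They may depend on $\Delta$, $K_0$ and the parameter $L$ introduced below, but never on a cutoff. Linear maps and $\langle\cdot,\cdot\rangle$ are extended to complex matrices by complex linearity.

## 2. The covariances

Let $D_n=P_n\Delta_0^{-1}$.

**Lemma 1.** For $0\le n\le n'$,
$$cD_n\le C_n\le KD_n,\qquad0\le C_{n'}-C_n\le\frac K{n+1}.\tag{2}$$

*Proof.* By the closed graph theorem, $\|\Delta\Phi\|_2$ and $\|\Delta_0\Phi\|_2$ are equivalent norms. The Löwner–Heinz inequality then gives $c\Delta_0\le\Delta\le K\Delta_0$. Since
$$\langle f,C_nf\rangle=\sup_{h\in\mathfrak h_n}\big(2\langle f,h\rangle-\langle h,\Delta h\rangle\big),$$
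the first claim follows, and also $C_n\le C_{n'}\le\Delta^{-1}$. With $g=\Delta^{-1}f$, the choice $h=P_ng$ gives
$$\langle f,(\Delta^{-1}-C_n)f\rangle\le\|\Delta^{1/2}(g-P_ng)\|_2^2\le\frac{K\|\Delta_0g\|_2^2}{n+1}\le\frac{K\|f\|_2^2}{n+1}.\qquad\square$$

Call a covariance $C$ *$n$-admissible* if $0\le C\le KD_n$, with $K$ as in (2). For such $C$ and every complex $n\times n$ matrix $B$,
$$\|T\|\le K\ell_n,\qquad\operatorname{Tr}C^2\le K\ell_n,\qquad\|C^{1/2}B\|_2+\|\Delta_0^{1/2}CB\|_2\le K\ell_n^{1/2}\|B\|.\tag{3}$$
For $C=D_n$ these bounds follow from $\sum_{a<n}(a+1)^{-1}\le\ell_n$ and $\sum_b|B_{ab}|^2\le\|B\|^2$. The general case follows by comparison and from $C\le KD_n$.

## 3. A stability bound in the cut plane

In this section $C$ is $n$-admissible, $\ell=\ell_n$, $V=V_C$ and $X=\Phi^2-T$. Let $\sigma$ be a standard Gaussian vector in $\mathfrak h_n$, with law $\gamma$.

For $h\in\mathfrak h_n$ put $\hat h\Phi=h\Phi+\Phi h$ and $S(h)=C^{1/2}\hat hC^{1/2}$. This is a symmetric operator on $\mathfrak h_n$. If $\Phi=C^{1/2}g$, then
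$$\langle g,S(h)g\rangle=2\operatorname{Tr}h\Phi^2,\qquad\operatorname{Tr}S(h)=2\operatorname{Tr}hT.\tag{4}$$
Define $\mathcal B\ge0$ by $\langle h,\mathcal Bh'\rangle=\operatorname{Tr}S(h)S(h')$.

**Lemma 2.** Let $m\ge1$, $h\in\mathfrak h_n$, $h'=P_mh$ and $h''=h-h'$. Then:

(a) $\|S(h)\|_2\le K\min(\|h\|_2,\ell\|h\|)$ and $\|S(h'')\|_2\le K\sqrt{\ell/m}\,\|h\|_2$.

(b) $\|S(h')\|_1\le K\ell\sqrt m\,\|h\|_2$ and $\|S(h'')\|\le Km^{-1/2}\|h\|$.

(c) $\mathbb E\|S(\sigma)\|_4^4+\operatorname{Tr}\mathcal B^2\le K\ell^3$.

(d) $|\operatorname{Tr}\mathcal B-2\operatorname{Tr}T^2|+|\mu_C(V)|\le K\ell$.

*Proof.* (a), (c). Since $\|C^{1/2}D_n^{-1/2}\|\le K$, Schatten norms of $S(h)$ are bounded by a constant times those for $C=D_n$. In that case left multiplication by $h$ contributes
$$\bigoplus_{b<n}d_b^{1/2}hd_b^{1/2},\qquad d_b=\operatorname{diag}\big((a+b+1)^{-1}\big)_{a<n}.$$
Right multiplication contributes the same operator with $h$ transposed. Hence
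$$\|S(h)\|_2^2\le K\sum_{a,a'}\beta_{aa'}|h_{aa'}|^2,$$
where
$$\beta_{aa'}=\sum_{b<n}\frac1{(a+b+1)(a'+b+1)}\le\min\Big(2,\frac{\ell}{1+\max(a,a')}\Big).$$
This proves (a), and gives $\operatorname{Tr}\mathcal B^2\le K\sum\beta_{aa'}^2\le K\ell^3$. Wick's rule gives
$$\mathbb E\operatorname{Tr}(d_b\sigma)^4=2(\operatorname{Tr}d_b)^2\operatorname{Tr}d_b^2+\operatorname{Tr}d_b^4\le3\ell^2\operatorname{Tr}d_b^2.$$
Summing over $b$ completes (c).

(b) By (4), $S$ preserves positivity. So $\|S(h')\|_1\le2\operatorname{Tr}|h'|T\le K\ell\sqrt m\|h\|_2$. Next, let $p$ project onto the first $m$ coordinates of $\mathbb C^n$. Then $h''=(1-p)h+ph(1-p)$. For $\Phi=C^{1/2}g$ this gives
$$|\operatorname{Tr}h''\Phi^2|\le2\|h\|\,\|(1-p)\Phi\|_2\|\Phi\|_2\le Km^{-1/2}\|h\|\,\|g\|_2^2.$$

(d) Wick's rule gives $\mu_C(\operatorname{Tr}\Phi^4)=2\operatorname{Tr}T^2+x$, where $x$ is the crossing pairing. By Cauchy–Schwarz, $|x|\le\operatorname{Tr}C^2\le K\ell$. Now $\mu_C(V)=x/4$, and (4) gives $\operatorname{Tr}\mathcal B=2\mu_C(\operatorname{Tr}X^2)=2\operatorname{Tr}T^2+2x$. $\square$

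### 3.1 The intermediate field

Write $\lambda=-2\kappa^2$. The cut plane corresponds to $\operatorname{Im}\kappa>0$, and there $\chi(\lambda)=|\kappa|/\operatorname{Im}\kappa$. The spectral theorem gives
$$\|(1+\kappa S(\sigma))^{-1}\|\le\chi(\lambda).\tag{5}$$
For $L>1$ define two convex subsets of the upper half-plane,
$$\mathcal D_L=\{|\kappa|\chi(\lambda)<L\},\qquad\Sigma_L=\{|\kappa|<L,\ \chi(\lambda)<L\}.$$
The disc $\mathcal D_L$ corresponds to $\mathrm{Card}_{2L^2}$.

Let $M=T-2P_nU$, so that $\|M\|\le K\ell$. Split it as $M'=P_mM$ and $M''=M-M'$, where $m=\lceil K_1\ell^2\rceil$ and $K_1\ge1$ is chosen below. Then
$$V=\tfrac14\operatorname{Tr}(X-M')^2-\tfrac12\operatorname{Tr}M''X-\tfrac14\big(\operatorname{Tr}T^2+\operatorname{Tr}M'^2\big).\tag{6}$$
With $\det_2(1+A)=\det(1+A)e^{-\operatorname{Tr}A}$, set
$$A=\kappa S(\sigma)+\kappa^2S(M''),\qquad R=(1+A)^{-1},$$
$$w(\kappa,\sigma)=\exp\Big(\tfrac\lambda4(\operatorname{Tr}T^2+\operatorname{Tr}M'^2)+\kappa\langle\sigma,M'\rangle\Big)\,{\det}_2(1+A)^{-1/2}.$$

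**Lemma 3.** For each $L$ one can choose $K_1$ so that the following holds. Let $\kappa\in\mathbb C$ and $\chi\ge1$ satisfy $|\kappa|\chi\le L$. Let $\mathcal K\subset\mathfrak h_n$ be closed, convex and symmetric, with $\gamma(\mathcal K)\ge\frac12$. Suppose $\|(1+\kappa S(\sigma))^{-1}\|\le\chi$ on $\mathcal K$. Then $\|R\|\le2\chi$ on $\mathcal K$, and
$$\int_{\mathcal K}|w(\kappa,\sigma)|^2\,d\gamma(\sigma)\le e^{K\ell^4}.$$

*Proof.* By Lemma 2(b), $\chi\|\kappa^2S(M'')\|\le\frac12$ if $K_1$ is large. Hence
$$\|(1+\kappa S(\sigma)+z\kappa^2S(M''))^{-1}\|\le2\chi\qquad(\sigma\in\mathcal K,\ 0\le z\le1).\tag{7}$$

*Step 1: transport.* Let $\gamma_{\mathcal K}$ be $\gamma$ conditioned on $\mathcal K$. Since $\mathcal K$ is convex, Talagrand's inequality $W_2^2(\nu,\gamma_{\mathcal K})\le2\operatorname{Ent}(\nu|\gamma_{\mathcal K})$ holds for all probability measures $\nu$ [T, BL]. Here $W_2$ is the quadratic Wasserstein distance.

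Put $\psi=\log|w|^2$ and take $\nu\propto e^\psi\gamma_{\mathcal K}$. Then $\log\int e^\psi d\gamma_{\mathcal K}=\int\psi\,d\nu-\operatorname{Ent}(\nu|\gamma_{\mathcal K})$. An optimal coupling of $\nu$ and $\gamma_{\mathcal K}$ therefore gives
$$\log\int e^\psi d\gamma_{\mathcal K}\le\int\sup_{h:\,\sigma+h\in\mathcal K}\big[\psi(\sigma+h)-\tfrac12\|h\|_2^2\big]\,d\gamma_{\mathcal K}(\sigma).\tag{8}$$

*Step 2: the supremum.* Fix $\sigma,\sigma+h\in\mathcal K$. Write $S=S(\sigma)$, $A_0=\kappa S$ and $\Psi(A)=-\log|\det_2(1+A)|$. The value of $A$ at $\sigma+h$ is $A_0+H$, where
$$H=H_1+H_2,\qquad H_1=\kappa S(h'),\qquad H_2=\kappa S(h'')+\kappa^2S(M'').$$
By (7) and convexity, $R_z=(1+A_0+zH)^{-1}$ has norm at most $2\chi$ for $0\le z\le1$. We have
$$\partial_z\Psi(A_0+zH)=\operatorname{Re}\operatorname{Tr}(1-R_z)H,$$
$$1-R_z=A_0-R_0A_0^2+(R_0-R_z),\qquad R_0-R_z=zR_0HR_z.$$
We estimate $R_0-R_z$ in operator norm against $H_1$, and in Hilbert–Schmidt norm against $H_2$. This gives
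$$\Psi(A_0+H)\le\Psi(A_0)+\operatorname{Re}\operatorname{Tr}A_0H+\chi\|A_0\|_4^2\|H\|_2+3\chi\|H_1\|_1+2\chi^2\|H\|_2\|H_2\|_2.$$
By Lemma 2, with constants independent of $K_1$,
$$\chi\|H\|_2\le K(\|h\|_2+\ell^2),\qquad\chi\|H_2\|_2\le K(K_1^{-1/2}\|h\|_2+\ell^2).$$
Now fix $K_1$ so large that the resulting coefficient of $\|h\|_2^2$ is at most $\frac14$. Then $\chi\|H_1\|_1\le K\ell^2\|h\|_2$ and $\|M'\|_2\le K\ell^2$. Also
$$\operatorname{Tr}A_0H=\kappa^2\langle\mathcal B\sigma,h\rangle+\kappa^3\langle\mathcal B\sigma,M''\rangle.$$
Maximizing over $\|h\|_2$, the supremum in (8) is at most
$$\tfrac12\operatorname{Re}\lambda\,\operatorname{Tr}T^2+\Psi(A_0)+\mathrm{odd}(\sigma)+K\big(\ell^4+\|S\|_4^4+\|\mathcal B\sigma\|_2^2\big).$$
Here $\mathrm{odd}(\sigma)$ denotes an odd polynomial in $\sigma$.

*Step 3: cancellation.* Each eigenvalue $y$ of $A_0$ satisfies $|1+zy|^{-1}\le\chi$ for $0\le z\le1$, because $z\sigma\in\mathcal K$. The identity
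$$y-\log(1+y)=\frac{y^2}2-\frac{y^3}3+\int_0^1\frac{z^3y^4}{1+zy}\,dz$$
therefore gives
$$\Psi(A_0)\le-\tfrac14\operatorname{Re}\lambda\,\langle\sigma,\mathcal B\sigma\rangle+\mathrm{odd}(\sigma)+K\|S\|_4^4.$$
By Lemma 2(d), the mean of the first term cancels $\frac12\operatorname{Re}\lambda\operatorname{Tr}T^2$ up to $K\ell$. So the supremum in (8) is at most
$$\mathrm{odd}(\sigma)+K\big(\ell^4+\|S\|_4^4+\|\mathcal B\sigma\|_2^2+|\langle\sigma,\mathcal B\sigma\rangle-\operatorname{Tr}\mathcal B|\big).$$
The odd part integrates to zero by symmetry. For the rest use $\gamma_{\mathcal K}\le2\gamma$, the identities $\mathbb E\|\mathcal B\sigma\|_2^2=\operatorname{Tr}\mathcal B^2$ and $\operatorname{Var}\langle\sigma,\mathcal B\sigma\rangle=2\operatorname{Tr}\mathcal B^2$, and Lemma 2(c). $\square$

### 3.2 Polynomial observables

For a complex symmetric operator $R$, let $E_RG$ be the value that Wick's rule with covariance $C^{1/2}RC^{1/2}$ assigns to a polynomial $G$. Set
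$$[G]_\chi=\sup_{\|R\|\le2\chi}|E_RG|.$$
Takagi's factorization gives $R=OO^{\mathsf T}$ with $\|O\|^2=\|R\|$. Hence, for $\|R\|\le2\chi$ and $g$ standard Gaussian,
$$E_RG=\mathbb E\,G(C^{1/2}Og)=\mathbb E\,G(\Phi_1+i\Phi_2),\tag{9}$$
where $\Phi_1,\Phi_2$ are jointly Gaussian in $\mathfrak h_n$, each with covariance at most $2\chi C$.

**Proposition 4.** The function $\mu_C(e^{-\lambda V}G)$ extends holomorphically to the cut plane, and
$$|\mu_C(e^{-\lambda V}G)|\le e^{K\ell^4}[G]_{\chi(\lambda)}\qquad(\kappa\in\mathcal D_L).\tag{10}$$
If the coefficients of the polynomial $G_\kappa$ are entire in $\kappa$, then for all $q\ge0$,
$$|\partial_\kappa^q\,\mu_C(e^{-\lambda V}G_\kappa)|\le e^{K\ell^4}K^q(q!)^{3/2}\sup_{|\kappa'|\le L+1}[G_{\kappa'}]_{2L}\qquad(\kappa\in\Sigma_L).\tag{11}$$

*Proof.* Let $\kappa\in\mathcal D_L$ be imaginary, so that $\lambda>0$. Use (6) and
$$e^{-\frac\lambda4\operatorname{Tr}(X-M')^2}=\int e^{-\kappa\langle\sigma,X-M'\rangle}d\gamma(\sigma).$$
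Since $1+\kappa^2S(M'')\ge\frac12$, we may integrate over $\Phi$ first. By (4),
$$\mu_C(e^{-\lambda V}G)=\int w(\kappa,\sigma)\,E_RG\;d\gamma(\sigma),\tag{12}$$
with the square root continued from $\kappa=0$.

By (5), Lemma 3 applies with $\mathcal K=\mathfrak h_n$ throughout $\mathcal D_L$. So the integrand is holomorphic there. For fixed $n$ it grows at most exponentially in $\|\sigma\|_2$, locally uniformly in $\kappa$. Thus (12) gives the continuation to $\mathcal D_L$, and these discs exhaust the half-plane. Lemma 3 and Cauchy–Schwarz give (10).

For (11), use (12) and Lemma 3 with $L$ replaced by $2L(L+1)$. Let $\mathcal K_s=\{\sigma:\|S(\sigma)\|\le s\}$. By Lemma 2(a), (c) and Gaussian concentration, there is a positive integer $s_0\le K\ell$ such that
$$\gamma(\mathcal K_s^c)\le e^{-cs^2}\le\tfrac12\qquad(s\ge s_0).$$
If $\kappa\in\Sigma_L$ and $|\kappa'-\kappa|\le1/(2Ls)$, then $\|(1+\kappa'S(\sigma))^{-1}\|\le2L$ on $\mathcal K_s$. So Lemma 3 applies to $\kappa'$ and $\mathcal K_s$, with $\chi=2L$.

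Differentiate (12) under the integral. Split the integral into $\mathcal K_{s_0}$ and the shells $\mathcal K_s\setminus\mathcal K_{s-1}$, $s>s_0$. On each piece use Cauchy's formula on the circle of radius $1/(2Ls)$, and then Cauchy–Schwarz in $\sigma$. The result is at most
$$q!\,e^{K\ell^4}\sup_{\kappa'}[G_{\kappa'}]_{2L}\,\Big((2Ls_0)^q+\sum_{s>s_0}(2Ls)^qe^{-c(s-1)^2/2}\Big).$$
The sum is at most $K^{q+1}\sqrt{q!}$, and $s_0^q\le\sqrt{q!}\,e^{s_0^2/2}$. This proves (11). $\square$

## 4. Changing the cutoff

A *chain* is a sequence of integers $0=n_0\le n_1\le\dots\le n_J$ with $2^{j-2}\le n_j\le2^j$ for $j\ge1$. Any two cutoffs $1\le n\le N$ occur in a chain as $n=n_I$ and $N=n_J$ with $I<J$. Indeed, take $I=\max(1,\lceil\log_2n\rceil)$, $J=\max(I+1,\lceil\log_2N\rceil)$, and $n_j=2^{j-1}$ for the other $j\ge1$. All estimates below are uniform over chains.

For $t\in[j-1,j]$ put
$$\Gamma_j=C_{n_j}-C_{n_{j-1}},\qquad C(t)=C_{n_{j-1}}+(t-j+1)\Gamma_j.$$
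By Lemma 1, $C(t)$ is $n_j$-admissible and $0\le\Gamma_j\le K2^{-j}$. Write $\mu_t,T_t,V_t$ for the objects attached to $C(t)$. At time $t$ we always take $j=\lceil t\rceil$, and we restrict functions and gradients to $\mathfrak h_{n_j}$. Thus
$$\nabla V_t=\Phi^3-(T_t-P_{n_j}U)\Phi-\Phi(T_t-P_{n_j}U).\tag{13}$$

### 4.1 The flow equation

Let $\xi$ be Gaussian with covariance $\Gamma_j$. Define
$$\mathcal L_jG=\tfrac12\mathbb E\,\partial_\xi^2G,\qquad N_j\Phi=\mathbb E\,\xi\Phi\xi.$$
The operator $N_j$ is symmetric. We have $\partial_t\mu_t(G)=\mu_t(\mathcal L_jG)$ and $\dot T_t=\mathbb E\xi^2$. Moreover
$$\mathcal L_j\operatorname{Tr}\Phi^4=4\operatorname{Tr}\dot T_t\Phi^2+2\langle\Phi,N_j\Phi\rangle.$$
It follows that $(\partial_t+\mathcal L_j)V_t=\frac12\langle\Phi,N_j\Phi\rangle$. Set
$$W_t=-\tfrac\lambda2\langle\Phi,N_j\Phi\rangle+\tfrac{\lambda^2}2\langle\nabla V_t,\Gamma_j\nabla V_t\rangle,$$
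$$a_t=\int_0^t\mu_s(W_s)\,ds,\qquad\Xi_t(G)=e^{-a_t}\mu_t(e^{-\lambda V_t}G).$$
Then $\Xi_0(G)=G(0)$, and $a_t$ is a linear combination of $\lambda$ and $\lambda^2$. For $\lambda>0$ and smooth $G$ with polynomially bounded derivatives, the chain rule gives
$$\partial_t\Xi_t(G)=\Xi_t\big(\mathcal L_jG-\lambda\langle\Gamma_j\nabla V_t,\nabla G\rangle+(W_t-\mu_tW_t)G\big).\tag{14}$$

The gradient of $W_t$ will turn out to be small. To exploit this we use the Gaussian covariance identity, which follows from Mehler's formula:
$$\mu_t\big((W_t-\mu_tW_t)G\big)=\mu_t\langle C(t)\Theta_t,\nabla G\rangle,$$
$$\Theta_t(\Phi)=\int_0^1\!\!\int\nabla W_t\big(z\Phi+\sqrt{1-z^2}\,\Phi'\big)\,d\mu_t(\Phi')\,dz.$$
Applied to $e^{-\lambda V_t}G$, it turns (14) into $\partial_t\Xi_t(G)=\Xi_t(\mathcal L_jG+\mathcal A_tG)$, where
$$\mathcal A_tG=\langle Y_t,\nabla G\rangle+Q_tG,$$
$$Y_t=C(t)\Theta_t-\lambda\Gamma_j\nabla V_t,\qquad Q_t=-\lambda\langle C(t)\Theta_t,\nabla V_t\rangle.$$

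Let $\mathcal H_{s,t}$ be convolution with the Gaussian of covariance $C(t)-C(s)$. Differentiating $\Xi_r(\mathcal H_{r,t}G)$ in $r$ gives, for polynomials $G$,
$$\Xi_t(G)=\Xi_s(\mathcal H_{s,t}G)+\int_s^t\Xi_r(\mathcal A_r\mathcal H_{r,t}G)\,dr.\tag{15}$$
By Proposition 4 and analytic continuation, (15) holds in the whole cut plane.

### 4.2 A norm in which $\mathcal A_t$ is small

The matrix elements of $N_j$ are a rearrangement of those of $\Gamma_j$:
$$(N_j\Phi)_{ab'}=\sum_{b,a'}\mathbb E[\xi_{ab}\xi_{a'b'}]\,\Phi_{ba'},\qquad\sum_{a',b'}|\mathbb E\,\xi_{ab}\xi_{a'b'}|^2\le\|\Gamma_j\|^2\le K4^{-j}.$$
Sum the last bound over $a,b<n_j$, first with weight $1$ and then with weight $(b+1)^{-1}$. This gives the Hilbert–Schmidt bounds
$$\|N_j\|_2\le K,\qquad\|N_j\Delta_0^{-1/2}\|_2\le K\sqrt j\,2^{-j/2}.\tag{16}$$

With $f$ as in the theorem, define a norm on complex $n_J\times n_J$ matrices by
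$$\|B\|_*=\|B\|+|\langle f,B\rangle|+\sum_{i=1}^J2^{i/4}\|N_iB\|_2.$$
Take the geometric mean of the two bounds in (16), with weights $\frac13$ and $\frac23$. Since $\sum_i i^{1/3}2^{i/4-i/3}<\infty$,
$$\|B\|_*\le K\|B\|_2^{1/3}\|\Delta_0^{1/2}B\|_2^{2/3}\le K\|\Delta_0^{1/2}B\|_2.\tag{17}$$
For $n_j\times n_j$ matrices $B,B'$ we have $\|B\|_2\le2^{j/2}\|B\|$, and $\Delta_0\le2^{j+1}$ on such matrices. So (3) and (17) give
$$\begin{aligned}\|\Gamma_jB\|_2&\le K2^{-j/2}\|B\|,&\|\Gamma_jB\|_*&\le K2^{-j/6}\|B\|,\\\|C(t)B\|_*&\le K\sqrt j\,\|B\|,&|\langle B',C(t)B\rangle|&\le Kj\|B\|\|B'\|.\end{aligned}\tag{18}$$

If $\eta$ is Gaussian with $n_j$-admissible covariance, then
$$(\mathbb E\|\eta\|_*^p)^{1/p}\le K(j+\sqrt p)\qquad(p\ge1).\tag{19}$$
To prove this, it suffices by (17) and Gaussian concentration to bound the mean by $Kj$. The piece $(P_{2^i}-P_{2^{i-1}})\eta$ has covariance at most $K2^{-i}P_{2^i}$. A standard Gaussian in $\mathfrak h_k$ has expected operator norm at most $K\sqrt k$. By comparison each piece, and also $P_1\eta$, has expected norm at most $K$. So $\mathbb E\|\eta\|\le Kj$. Finally, $\mathbb E|\langle f,\eta\rangle|\le K$, and (16) gives $\mathbb E\|N_i\eta\|_2\le K\sqrt i\,2^{-i/2}$. This proves (19).

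In particular, for bounded complex $\lambda$,
$$|a_t|\le Kj^7.\tag{20}$$
Indeed $|\operatorname{Tr}N_jC(t)|\le K\sqrt j$ by (3) and (16), and $\mu_t\langle\nabla V_t,\Gamma_j\nabla V_t\rangle\le K\mu_t\|\nabla V_t\|^2\le Kj^6$.

**Majorants.** Let $G$ be a polynomial map from complex matrices to a normed space, and let $g(r)=\sum g_pr^p$ with $g_p\ge0$. Write $G\prec g$ if $G(\Phi)=\sum_pG_p(\Phi,\dots,\Phi)$, where $G_p$ is $p$-linear of norm at most $g_p$ with respect to $\|\cdot\|_*$. Between majorants, $\prec$ means coefficientwise inequality.

Majorants are compatible with sums, products, averages and restriction to subspaces. Expanding the multilinear forms also shows:

* If $G\prec g$, then $G(\cdot+\eta)\prec g(r+\|\eta\|_*)$.
* If $G\prec g$, and $Y\prec y$ with values measured in $\|\cdot\|_*$, then $\langle Y,\nabla G\rangle\prec yg'$.

**Lemma 5.** Let $\lambda$ lie in a bounded subset of $\mathbb C$, and put $\varepsilon=|\lambda|^{1/4}$. Measuring $Y_t$ in $\|\cdot\|_*$, we have
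$$Y_t,\ Q_t\prec K\varepsilon\,2^{-t/7}(1+\varepsilon r)^8.$$

*Proof.* Measure $\nabla V_t$, $\nabla W_t$ and $\Theta_t$ in operator norm. By (13), $\nabla V_t\prec r^3+Kjr$. Hence
$$\lambda\nabla V_t\prec K\varepsilon j(1+\varepsilon r)^3.$$
Likewise the Hessian, viewed as a linear map on matrices with the operator norm, satisfies $\lambda V_t''\prec K\varepsilon j(1+\varepsilon r)^2$. Now
$$\nabla W_t=-\lambda N_j\Phi+\lambda^2V_t''[\Gamma_j\nabla V_t].$$
We have $N_j\Phi\prec2^{-j/4}r$ by the definition of $\|\cdot\|_*$. With the first bound in (18), this gives
$$\nabla W_t\prec K\varepsilon\,2^{-j/4}(1+\varepsilon r)^5.\tag{21}$$
The translation rule and (19) give $\Theta_t\prec K\varepsilon j^52^{-j/4}(1+\varepsilon r)^5$. By the other three bounds in (18), both $Y_t$ and $Q_t$ are then majorized by $K\varepsilon j^72^{-j/6}(1+\varepsilon r)^8$. $\square$

## 5. The convergent expansion

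**Proposition 6.** Let $F=\langle f,\Phi\rangle^d$ and let $0\le I<J$ be integers. Put $\mathcal E=\Xi_J(F)-\Xi_I(\mathcal H_{I,J}F)$. Then, with $K$ independent of $d$ and $q$, and with $0^0=1$,
$$|\mathcal E|\le K(K\chi(\lambda)d)^{d/2}\,|\lambda|^{1/4}\,2^{-I/8}\qquad(\kappa\in\mathcal D_L),\tag{22}$$
$$|\partial_\kappa^q\mathcal E|\le K^{q+1}(q!)^{3/2}(Kd)^{d/2}\,2^{-I/8}\qquad(\kappa\in\Sigma_L).\tag{23}$$

*Proof. Step 1: expansion.* Put $\tau_k=80\log_2(k+d+2)$, $t_0=J$, $G_0=F$ and
$$G_k=\mathcal A_{t_k}\mathcal H_{t_k,t_{k-1}}G_{k-1}.$$
By (15), $\mathcal E=\int_I^J\Xi_{t_1}(G_1)\,dt_1$. For $k=1,2,\dots$, apply (15) to $\Xi_{t_k}(G_k)$ with lower endpoint $s=\min(t_k,\tau_{k+1})$. The process ends once $\tau_{k+1}\ge J$. It gives the finite sum
$$\mathcal E=\sum_{k\ge1}\int\Xi_s(\mathcal H_{s,t_k}G_k)\,dt_1\cdots dt_k.\tag{24}$$
The integral is over $J\ge t_1\ge\dots\ge t_k$ with $t_1>I$ and, if $k\ge2$, $t_k>\tau_k$.

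Fix $k$ and put $x=k+d+2$. Then $\lceil s\rceil\le K\log x$.

*Step 2: a pointwise bound.* Translations commute with derivatives. Hence
$$\mathcal H_{s,t_k}G_k=\mathbb E\big[\mathcal A_{t_k}^{\eta_k}\cdots\mathcal A_{t_1}^{\eta_1}F(\cdot+\eta_0)\big].$$
Here the $\eta_i$ are jointly Gaussian, $\eta_i$ has covariance $C(t_i)-C(s)$, and $\mathcal A^\eta$ is $\mathcal A$ with its coefficients translated by $\eta$.

By Lemma 5, the coefficients of $\mathcal A_{t_i}^{\eta_i}$ are majorized by
$$K\varepsilon\,2^{-t_i/7}(1+\|\eta_i\|_*)^8(1+\varepsilon r)^8.$$
Also $F(\cdot+\eta_0)\prec(y+r)^d$ with $y=1+|\langle f,\eta_0\rangle|$. For $g=(1+\varepsilon r)^{8i}(y+r)^d$ with $i\le k$, we have $g'\prec Kxg$. By induction on $i$, the expression inside the expectation is bounded at any complex $\Phi$ by
$$(y+\|\Phi\|_*)^d\;(1+\varepsilon\|\Phi\|_*)^{8k}\;\prod_{i=1}^kK\varepsilon x\,2^{-t_i/7}(1+\|\eta_i\|_*)^8.$$

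*Step 3: averaging.* Suppose $\chi\ge1$ and $\varepsilon\sqrt\chi\le K$. This holds in both situations of Proposition 4: for $\kappa\in\mathcal D_L$ with $\chi=\chi(\lambda)$, and for $|\kappa|\le L+1$ with $\chi=2L$.

Take $\Phi=\Phi_1+i\Phi_2$ as in (9), with $C=C(s)$. By (19), $\|\Phi\|_*$ has $L^p$ norm at most $K\sqrt\chi(\log x+\sqrt p)$. Using (19) also for the $\eta_i$, and Hölder's inequality for their product, we get
$$\big\|(y+\|\Phi\|_*)^d\big\|_{L^3}\le(K\chi)^{d/2}(\log x+\sqrt d)^d\le(K\chi d)^{d/2}e^{\log^2x},$$
$$\big\|(1+\varepsilon\|\Phi\|_*)^{8k}\big\|_{L^3}\le(Kx^4)^k,\qquad\Big\|\prod_{i=1}^k(1+\|\eta_i\|_*)^8\Big\|_{L^3}\le\prod_{i=1}^kK(1+t_i)^8x^4.$$
Multiply these bounds, and use (20) and $(1+t)^82^{-t/7}\le K2^{-t/8}$. We obtain
$$\big[e^{-a_s}\mathcal H_{s,t_k}G_k\big]_\chi\le e^{K\log^7x}(K\chi d)^{d/2}\prod_{i=1}^kK\varepsilon x^92^{-t_i/8}.$$

*Step 4: summation.* Apply (10) at time $s$. It costs only a factor $e^{K\log^4x}$. The integral of $2^{-t_1/8}$ is at most $K2^{-I/8}$. For $i\ge2$, the integral of $2^{-t_i/8}$ is at most $K2^{-\tau_k/8}=Kx^{-10}$. So the $k$-th term of (24) is at most
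$$(K\chi d)^{d/2}\,\varepsilon\,2^{-I/8}\;e^{K\log^7x}\,(K/x)^k.$$
Now $e^{K\log^7x}\le K'e^{k+d}$ and $\sum_k(eK/k)^k<\infty$. This proves (22). Using (11) in place of (10) proves (23). $\square$

## 6. Proof of (A) and (B)

Take $I=0$ in Proposition 6. Then $\Xi_0(\mathcal H_{0,J}F)=\mu_J(F)$, which is independent of $\lambda$ and bounded by $(Kd)^{d/2}$. Every initial part of a chain is a chain. So for every integer $j\le J$,
$$|\Xi_j(F)|\le K(K\chi d)^{d/2},\qquad|\Xi_j(1)-1|\le K|\lambda|^{1/4}\qquad\text{on }\mathcal D_L,\tag{25}$$
$$|\partial_\kappa^q\Xi_j(F)|\le K_dK^q(q!)^{3/2}\qquad\text{on }\Sigma_L.\tag{26}$$

By (2), $\mathcal H_{I,J}F-F$ is a combination of lower powers of $\langle f,\Phi\rangle$ with coefficients $O_d(2^{-I})$. Combining Proposition 6 with (25) and (26) gives
$$\begin{aligned}|\Xi_J(F)-\Xi_I(F)|&\le K_d\,\chi^{d/2}\,2^{-I/8}&&\text{on }\mathcal D_L,\\|\partial_\kappa^q(\Xi_J(F)-\Xi_I(F))|&\le K_{d,q}\,2^{-I/8}&&\text{on }\Sigma_L.\end{aligned}\tag{27}$$

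Since $\Sigma_L$ is convex, (26) shows that all $\kappa$-derivatives extend continuously to $\kappa=0$. At fixed cutoff $V_t$ is bounded below, so $\Xi_j(F)$ is smooth in $\lambda\in[0,\infty)$. Its Taylor series in $\kappa$ is therefore its perturbation series in $\lambda=-2\kappa^2$.

We now pass from $\Xi$ to $\mathcal Z$. By definition there are real numbers $\alpha_j,\beta_j$, independent of $F$, such that
$$\mathcal Z_{n_j}(\lambda;F)=e^{\alpha_j\lambda+\beta_j\lambda^2}\,\Xi_j(F).$$
Since $\mathcal Z_n(\lambda)=1+O(\lambda^3)$, we have
$$\Xi_j(1)=1-\alpha_j\lambda+(\tfrac12\alpha_j^2-\beta_j)\lambda^2+O(\lambda^3).$$
So (26) and (27) at $\kappa=0$, with $q=2$ and $q=4$, give
$$|\alpha_j|+|\beta_j|\le K,\qquad|\alpha_J-\alpha_I|+|\beta_J-\beta_I|\le K2^{-I/8}.$$
Hence (25)–(27) hold with $\mathcal Z_{n_j}$ in place of $\Xi_j$. Any pair $n\le N$ lies in a chain, and then $2^{-I}\le1/n$. This proves (A), and the convergence of the perturbative coefficients.

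By (26), the Taylor remainder of order $2q$ in $\kappa$ is at most
$$K_dK^{2q}\sqrt{(2q)!}\;|\kappa|^{2q}\le K_dK^{2q}q!\,|\lambda|^q,$$
uniformly in $n$. Every sector in (B) corresponds to a subset of some $\Sigma_L$. This proves (1).

We use the Nevanlinna–Sokal theorem [So] in the following form. Suppose a function is holomorphic in the disc $\operatorname{Re}(1/\lambda)>1/r$ and satisfies (1) there. Then its Borel series converges near $0$ and continues to a neighborhood of $[0,\infty)$. Moreover the function equals $\lambda^{-1}\int_0^\infty e^{-t/\lambda}B(t)\,dt$ throughout that disc.

Apply this to $\lambda\mapsto\mathcal Z(e^{i\varphi}\lambda;F)$, for every $|\varphi|<\pi/2$ and every $r<\infty$. This proves (B). $\square$

## 7. Proof of (C), (D) and (E)

Fix $\lambda>0$; constants may now depend on it. Let $\langle\cdot\rangle_t$ be the probability measure with density $\varrho_t=e^{-\lambda V_t}/\mu_t(e^{-\lambda V_t})$ relative to $\mu_t$.

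**Lemma 7.** $\big\langle|W_t-\mu_tW_t|\big\rangle_t\le K2^{-t/8}$.

*Proof.* Jensen's inequality and Lemma 2(d) give $\mu_t(e^{-\lambda V_t})\ge e^{-Kj}$. Together with (10) at coupling $2\lambda$, this gives $\|\varrho_t\|_{L^2(\mu_t)}\le e^{Kj^4}$.

Take $p=2j^4$, with conjugate exponent $p'$. Interpolating between $L^1$ and $L^2$ gives $\|\varrho_t\|_{L^{p'}}\le\|\varrho_t\|_{L^2}^{2/p}\le K$. The polynomial $W_t$ has degree six. By Hölder's inequality and hypercontractivity, the left side of the lemma is at most $Kp^3(\operatorname{Var}_{\mu_t}W_t)^{1/2}$.

Finally, the Poincaré inequality, (18), (19) and (21) give
$$\operatorname{Var}_{\mu_t}W_t\le\mu_t\langle\nabla W_t,C(t)\nabla W_t\rangle\le Kj^{11}2^{-j/2}.\qquad\square$$

**Proof of (C).** By (14), $\partial_t\log\Xi_t(1)=\langle W_t-\mu_tW_t\rangle_t$. Integrating and using Lemma 7, we get
$$\sup_n|\log\mathcal Z_n(\lambda)|<\infty\qquad(\lambda>0).\tag{28}$$
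So $\mathcal Z>0$ on $(0,\infty)$. By (25), $|\mathcal Z-1|\le K|\lambda|^{1/4}$ on $\mathrm{Card}_1$. So $\mathcal Z$ has no zero in a small cardioid.

Convergence on $\mathcal U$ now follows from (A). On sectors of small radius, estimates of the form (1) are preserved by products and by composition with functions holomorphic near the limiting value [Ba]. They therefore hold for $\log\mathcal Z$ and $\mathcal Z(\cdot;F)/\mathcal Z$, and the Nevanlinna–Sokal theorem applies. $\square$

**Proof of (E).** The component of $V_C$ in the fourth Wiener chaos has variance $\frac{4!}{16}\langle\mathbf t,C^{\otimes4}\mathbf t\rangle$, where $\mathbf t$ is the symmetric tensor of $\operatorname{Tr}\Phi^4$. This quantity increases with $C$, and $C_n\ge cD_n$. For the covariance $D_n$ all Wick pairings are nonnegative. Keeping one of them, as in [SWW], gives
$$v_n\ge c\sum_{a,b,a',b'<n}\frac1{(a+b+1)(b+a'+1)(a'+b'+1)(b'+a+1)}.$$
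Each cube $[2^i,2^{i+1})^4$ with $2^{i+1}\le n$ contributes at least $4^{-4}$ to the sum. So $v_n\ge c\log n$.

For $\Delta=\Delta_0$, the mean $u_n=\frac14\sum_{a<n}(2a+1)^{-2}$ is bounded. Now (28) gives the last assertion. $\square$

**Proof of (D).** *Convergence.* By (A), (25) and (28), the moments of $\langle f,\Phi\rangle$ under $\nu_{n,\lambda}$ converge and are bounded by $K^{d+1}d^{d/2}$. For $\lambda=0$ this follows directly from (2). The method of moments and the Cramér–Wold device give convergence of all finite-dimensional distributions.

Let $\nu_\lambda$ be the limiting law of the entries. Since $\nu_\lambda(|\Phi_{ab}|^2)\le K$, the entries almost surely grow at most polynomially. Such matrices are tempered distributions.

For general $f\in\mathfrak h$, define $\langle f,\Phi\rangle=\lim_i\langle P_{k_i}f,\Phi\rangle$ along a sequence with $\sum_i\|f-P_{k_i}f\|_2<\infty$. By the second-moment bound this limit exists $\nu_\lambda$-almost surely, for every $\lambda$. That bound is uniform in the cutoff, so joint laws of these variables also converge.

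*Comparison with a finite cutoff.* Define $\Pi_n\Phi\in\mathfrak h_n$ by
$$\langle h,\Pi_n\Phi\rangle=\langle\Delta C_nh,\Phi\rangle\qquad(h\in\mathfrak h_n).$$
Then $\Pi_n$ is the identity on $\mathfrak h_n$, and $\Pi_nC_{n'}=C_n$ for $n'\ge n$. In a chain with $n=n_I$ and $N=n_J$, it follows that $\Pi_n\Gamma_j=0$ for $j>I$.

Let $G=g(\Pi_n\Phi)$ with $g\in C_c^\infty(\mathfrak h_n)$ and $|g|\le1$. For $t>I$, both derivative terms in (14) vanish. So $\partial_t\langle G\rangle_t$ is the covariance of $W_t$ and $G$ under $\langle\cdot\rangle_t$. By Lemma 7 its modulus is at most $K2^{-t/8}$. Integrate over $[I,J]$ and let $N\to\infty$. This gives
$$\|(\Pi_n)_*\nu_\lambda-\nu_{n,\lambda}\|_{\mathrm{TV}}\le Kn^{-1/8}.\tag{29}$$
The same argument applies at $\lambda=0$, where $W_t=0$.

*Singularity.* We use Hellinger affinities, as in Kakutani's theorem. Let $\lambda\ne\lambda'$. By (28) and (E), the affinity of $\nu_{n,\lambda}$ and $\nu_{n,\lambda'}$ is
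$$\frac{Z_n(\frac{\lambda+\lambda'}2)}{\sqrt{Z_n(\lambda)Z_n(\lambda')}}\le Ke^{-v_n(\lambda-\lambda')^2/8}\longrightarrow0.$$
So there are Borel sets $E_n\subset\mathfrak h_n$ with $\nu_{n,\lambda}(E_n)\to1$ and $\nu_{n,\lambda'}(E_n)\to0$. By (29), the events $\{\Pi_n\Phi\in E_n\}$ have the same limiting probabilities under $\nu_\lambda$ and $\nu_{\lambda'}$, namely $1$ and $0$. Hence $\nu_\lambda\perp\nu_{\lambda'}$. $\square$

## 8. The ordinary mass counterterm

Wick ordering subtracts a matrix $T$ that is not a multiple of the identity. At $\Omega=1$ the theorem also constructs the model with a plain mass counterterm.

**Corollary.** Let $\Delta=\Delta_0+m_0^2$, and replace $V_{C_n}$ by
$$\tfrac14\operatorname{Tr}\Phi^4-\Big(\sum_{b<n}\frac1{b+1+m_0^2}\Big)\operatorname{Tr}\Phi^2.$$
Then $\mathcal Z_n(\cdot;F)$ converges locally uniformly in the cut plane. The limit has the properties in (B) and (C), and (D) holds.

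*Proof.* Up to an additive constant, which does not affect $\mathcal Z_n$, this interaction is $V_{C_n}$ with $U$ equal to the diagonal matrix
$$U^{(n)}_{aa}=\sum_{b<n}\Big(\frac1{a+b+1+m_0^2}-\frac1{b+1+m_0^2}\Big).$$
We have $|U^{(n)}_{aa}|\le\sum_{i=1}^a1/i$. So $K_0=1$ works for all $n$, and $U^{(n)}$ converges entrywise to a matrix $U^{(\infty)}$.

Our constants depend on $U$ only through $K_0$. By (A), replacing the cutoff $n$ by $k\le n$ while keeping $U^{(n)}$ changes $\mathcal Z_n(\cdot;F)$ by $O(k^{-1/8})$, uniformly in $n$. For fixed $k$, formula (12) is continuous in $P_kU$. Let $n\to\infty$ and then $k\to\infty$. The limit is the one given by the theorem for $U=U^{(\infty)}$. $\square$
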